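\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=22mm]{geometry}
\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{The absolute constant in the Berry--Esseen inequality\\
for non-identically distributed summands is less than $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Berry--Esseen inequality for arbitrary independent summands with the constant $0.497$. The best previous value was $0.5583$, and the conjectured one, which we do not reach, is $0.4097\ldots$ The proof compares the characteristic function of the sum with that of a Rademacher sum near the origin. Away from the origin it uses a new bound for the absolute value by a mixture of five explicit functions. As an auxiliary result, we obtain a moment inequality which controls the deviation of a centred distribution from the symmetric two-point one.
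\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent random variables (r.v.'s) with
$$
\E X_k=0,\quad \sigma_k^2\coloneqq\E X_k^2,\quad \beta_k\coloneqq\E|X_k|^3<\infty,\quad B_n^2\coloneqq\sum_{k=1}^n\sigma_k^2>0.
$$
With $\Phi$ standing for the standard normal distribution function, put
$$
S_n=\sum_{k=1}^nX_k,\qquad \Delta_n=\sup_{x\in\R}|\Prob(S_n\le xB_n)-\Phi(x)|,\qquad L_n=\frac1{B_n^3}\sum_{k=1}^n\beta_k .
$$
The Berry--Esseen theorem~\cite{Berry,Esseen42} states that
\begin{equation}\label{BE}
\Delta_n\le C\cdot L_n
\end{equation}
with an absolute constant. Throughout, $C$ denotes the least constant for which \eqref{BE} holds for all $n$ and all distributions of the summands. Its value is unknown. In 1956 Esseen~\cite{Esseen56} showed that
$$
C\ge C_{\mathrm E}\coloneqq\frac{\sqrt{10}+3}{6\sqrt{2\pi}}=0.4097\ldots
$$
The conjecture that \eqref{BE} holds with $C_{\mathrm E}$, most often stated for identically distributed (i.i.d.) summands, goes back to Zolotarev~\cite{Zol}.

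The upper bound for $C$ was lowered to $4.8$ by Bergstr\"om, to $0.9051$ by Zolotarev, to $0.7975$ by van Beek, to $0.7915$ by Shiganov, and in 2009 to $0.5606$ by Tyurin~\cite{Tyurin09}, where references to the earlier works can be found. After that came $0.5600$~\cite{Shev10}, $0.5591$~\cite{Tyurin12}, and in 2013 Shevtsova's bound $C\le0.5583$~\cite{Shev13}, which, to our knowledge, has not been improved since.

More is known under additional assumptions. In the i.i.d.\ case \eqref{BE} holds with $0.4690$~\cite{Shev13}. It holds with $C_{\mathrm E}$ for binomial laws (Schulz~\cite{Schulz}), and for all i.i.d.\ summands once $n\ge2\lceil\exp(10^{17})\rceil$ (He and Cheng~\cite{HeCheng}). For arbitrary summands Chistyakov~\cite{Chist} proved that $\Delta_n\le C_{\mathrm E}L_n+o(L_n)$ as $L_n\to0$, and Shevtsova~\cite{Shev12} bounded the remainder by $4L_n^{4/3}$. These asymptotic results do not affect the bound for $C$, because the main difficulty lies at $L_n\approx1/2$.

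In the present paper we obtain the following estimate.

\begin{theorem}\label{ThMain}
For every $n$ and all independent r.v.'s $X_1,\ldots,X_n$ as above,
$$
\Delta_n\le0.497\cdot L_n .
$$
\end{theorem}

\begin{corollary}
The constant in \eqref{BE} satisfies $0.4097<C\le0.497<1/2$.
\end{corollary}

\begin{remark}
Theorem~\ref{ThMain} removes about two fifths of the gap between $C_{\mathrm E}$ and $0.5583$. It does not prove that $C=C_{\mathrm E}$, and it gives nothing new in the i.i.d.\ case.
\end{remark}

Like the previous estimates, the proof uses characteristic functions (ch.f.'s) and the smoothing inequality of Prawitz~\cite{Prawitz72}. The improvement has two sources.

First, near the origin we compare the ch.f.\ of $S_n$ with that of the Rademacher sum having the same variances. This approximation is due to Mattner and Shevtsova~\cite{MS}, who studied it for integrals of smooth functions. The Rademacher ch.f.\ is real. Its deviation from the normal ch.f.\ is therefore almost orthogonal, in the complex plane, to the smoothing error, and it costs little if the two errors are estimated together.

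Second, Prawitz's majorant for the absolute value of a ch.f.~\cite{Prawitz73} is nearly attained at each separate point, but not at all points by one sum. We exploit this by reducing the product of ch.f.'s to its individual factors with Jensen's inequality, as Haagerup~\cite{Haagerup} and Ball~\cite{Ball} did in other problems.

Section~\ref{SecMom} contains the moment inequality and Section~\ref{SecChf} the estimates for ch.f.'s. In Section~\ref{SecProof} the theorem is reduced to two inequalities for explicit functions of one variable. These are proved analytically for small arguments, and otherwise from the values at nine points, with explicit bounds for the quadrature and interpolation errors. The tables are collected in the Appendix.

\section{An inequality for third-order moments}\label{SecMom}

Discarding degenerate summands, we assume that all $\sigma_k>0$. Denote
$$
\ell_k=\tfrac12\big(\beta_k+\sigma_k^2\E|X_k|\big),\qquad \kappa_k=\E|X_k|\,|X_k^2-\sigma_k^2|,
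$$
$$
d_k=\tfrac12\E|X_k|(|X_k|-\sigma_k)^2,\qquad e_k=\tfrac12\sigma_k\E(|X_k|-\sigma_k)^2 .
$$
Expanding the squares gives
\begin{equation}\label{ident}
\ell_k=\sigma_k^3+d_k,\qquad \beta_k=\ell_k+d_k+e_k,
\end{equation}
so that $\sigma_k^3\le\ell_k\le\beta_k$.

\begin{theorem}\label{ThMom}
For every $0\le M\le0.1$ we have $M\kappa_k\le2.5M^2\ell_k+0.327d_k+0.496e_k$.
\end{theorem}

\begin{proof}
By homogeneity let $\sigma_k=1$, and put $Y=|X_k|$. The inequality between the arithmetic and geometric means yields
$$
MY|Y^2-1|\le0.08(2Y+3)(Y-1)^2+\frac{M^2}{0.32}\cdot\frac{Y^2(Y+1)^2}{2Y+3}.
$$
The first term has expectation $0.32d_k+0.48e_k$. The function $z/(2\sqrt z+3)$ is concave and $\E Y^2=1$, so by \eqref{ident}
$$
\E\frac{Y^2(Y+1)^2}{2Y+3}=\frac{\beta_k}2+\frac14+\frac14\E\frac{Y^2}{2Y+3}\le\frac{\beta_k}2+0.3=0.8\ell_k+0.2d_k+0.5e_k .
$$
It remains to use $M^2\le0.01$ in the coefficients of $d_k$ and $e_k$.
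\end{proof}

\section{Estimates for characteristic functions}\label{SecChf}

From now on $B_n=1$. Denote
$$
f_k(t)=\E e^{itX_k},\quad f(t)=\prod_{k=1}^nf_k(t),\quad \Pi(t)=\prod_{k=1}^n\cos\sigma_kt,\quad g(t)=e^{-t^2/2},
$$
$$
\ell=\sum_{k=1}^n\ell_k\le L_n,\quad \kappa=\sum_{k=1}^n\kappa_k,\quad \nu=\frac1{2\ell^2},\quad t_0=\frac\pi2\,\ell^{-1/3},\quad v_0=\ell t_0=\frac\pi2\,\ell^{2/3}.
$$

\subsection{Estimation of $|f(t)|$}

Recall (see \cite{Prawitz73,Tyurin09}) that $\max_{x>0}(\cos x-1+x^2/2)/x^3\approx0.099162$, attained at $x\approx3.995896$. Equivalently,
$$
\frac{\sin^2y}{y^2}\ge1-cy\quad(y>0),\qquad c\approx0.39665,
$$
with equality at $y_*\approx1.99795$. Put
$$
Q(y)=\begin{cases}1-cy,&0\le y\le y_*,\\ y^{-2}\sin^2y,&y_*\le y\le\pi,\\ 0,&y\ge\pi,\end{cases}\qquad Z(y)=y^2Q(y).
$$
The next lemma is essentially due to Prawitz~\cite{Prawitz73}.

\begin{lemma}\label{LemQ}
The function $Q$ is continuously differentiable, convex and non-increasing, and
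$$
|f_k(t)|^2\le1-\sigma_k^2t^2\,Q(t\ell_k/\sigma_k^2),\qquad t\ge0 .
$$
\end{lemma}

\begin{proof}
The branches of $Q$ are tangent at $y_*$ and at $\pi$. On $(y_*,\pi)$ we have $y^4Q''=2[(2+q)^2-1-y^2]\sin^2y$, where $q=-y\cot y$ increases. This is positive, because $q(y_*)>0.9$ and $q(2.7)>5$. The first claim follows.

Let $Y=X_k-X_k'$, where $X_k'$ is an independent copy of $X_k$. Then $\E Y^2=2\sigma_k^2$ and $\E|Y|^3\le\E Y^2(|X_k|+|X_k'|)=4\ell_k$. Jensen's inequality with the weight $Y^2/(2\sigma_k^2)$ gives
\[
1-|f_k(t)|^2=2\E\sin^2\frac{tY}2\ge\frac{t^2}2\E Y^2Q\Big(\frac{t|Y|}2\Big)\ge\sigma_k^2t^2Q\Big(\frac{t\ell_k}{\sigma_k^2}\Big).\qedhere
\]
\end{proof}

For $\rho>0$ and $0\le v\le\pi$ define
$$
\alpha(v)=v^2\big(Q(v)-vQ'(v)\big)=\begin{cases}v^2,&v\le y_*,\\3\sin^2v-v\sin2v,&v\ge y_*,\end{cases}
$$
$$
\Gamma_\rho(v)=\Big(1-\frac1\rho\Big)\alpha(v)+\frac{Z(\rho v)}{\rho^3},\qquad N_\rho(v)=1.45\,\frac{Z(\rho v)^3}{\rho^3},
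$$
and the five functions
$$
G_0=Z,\quad G_1=\Gamma_{0.7},\quad G_2=Z+\min\{N_{0.7},N_{1.2}\},\quad G_3=\Gamma_{1.2}+\min\{N_{1.2},N_{1.4}\},\quad G_4=\Gamma_{1.4}.
$$
To the $k$-th summand we attach the numbers
$$
r_k=\frac{\sigma_k^6}{\ell_k^2}\in(0,1],\qquad \rho_k=\frac{\ell_k}{\ell\sigma_k^2},
$$
and the index $j(k)=1,2,3,4$ according as $\rho_k$ lies in $(0,0.7]$, $(0.7,1.2]$, $(1.2,1.4]$ or $(1.4,\infty)$.

\begin{theorem}\label{ThAbs}
For $0<v\le\pi$ we have $G_j(v)\ge G_0(v)$, $j=1,\ldots,4$, and
$$
|f(v/\ell)|\le\sum_{k=1}^n\frac{\ell_k}\ell\Big[(1-r_k^2)\,e^{-\nu G_0(v)}+r_k^2\,e^{-\nu G_{j(k)}(v)}\Big].
$$
\end{theorem}

\begin{remark}
Replacing each $G_j$ by $G_0$ gives Prawitz's bound. The gain appears after integration in $v$, since the indices $j(k)$ do not depend on $v$.
\end{remark}

\begin{proof}
We have $-\ln(1-z)\ge z+1.45z^3$ on $[0,1)$. Indeed, the difference vanishes at $0$ and has derivative $z(1-4.35z(1-z))/(1-z)$. Its only interior local minimum is at $z=0.6418\ldots$, where it exceeds $0.001$.

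By Lemma~\ref{LemQ}, $|f_k(v/\ell)|^2\le1-r_kZ(\rho_kv)$. The weights $\omega_k=\ell_k/\ell$ satisfy
$$
\omega_k=r_k\rho_k^3\ell^2,\qquad \sum_k\omega_k=\sum_k\frac{\omega_k}{\rho_k}=1 .
$$
Hence
$$
-\ln|f(v/\ell)|\ge\nu\sum_k\omega_k\Big[\frac{Z(\rho_kv)}{\rho_k^3}+r_k^2N_{\rho_k}(v)\Big]=\nu\sum_k\omega_k\big[\Gamma_{\rho_k}(v)+r_k^2N_{\rho_k}(v)\big].
$$
By the convexity of the exponential function, it now suffices to show that
\begin{equation}\label{classes}
\Gamma_{\rho_k}+r_k^2N_{\rho_k}\ge(1-r_k^2)G_0+r_k^2G_{j(k)} .
\end{equation}
Write
$$
\Gamma_\rho(v)=Z(v)+\frac{v^2}\rho\big[Q(\rho v)-Q(v)-(\rho-1)vQ'(v)\big].
$$
The bracket is a non-negative convex function of $\rho$ which vanishes at $\rho=1$. So $\Gamma_\rho\ge Z$, and $\Gamma_\rho$ is non-increasing in $\rho\le1$ and non-decreasing in $\rho\ge1$. Further, $N_\rho(v)=1.45v^3(Z(y)/y)^3$ with $y=\rho v$, and $Z(y)/y$ increases up to $y=1/(2c)$ and does not increase afterwards. Thus the minimum of $N_\rho(v)$ over a segment of values of $\rho$ is attained at an endpoint. These properties give $G_j\ge G_0$, and also \eqref{classes} in each of the four cases.
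\end{proof}

\subsection{Estimation of $|f(t)-\Pi(t)|$ and of $\Pi(t)$}

The following lemma is a variant of the bound in \cite[Section~1.3]{MS}, with an additional damping factor.

\begin{lemma}\label{LemCos}
If $0\le y\coloneqq\sigma_kt\le\pi/2$, then $|f_k(t)-\cos y|\le\frac16\kappa_kt^3e^{-y^2/20}$.
\end{lemma}

\begin{proof}
Let $R$ be the quadratic polynomial interpolating $e^{itx}$ at $x=0,\pm\sigma_k$. Then $\E R(X_k)=\frac12(R(\sigma_k)+R(-\sigma_k))=\cos y$. By the Hermite--Genocchi formula,
$$
e^{itx}-R(x)=\frac{(it)^3}6\,x(x^2-\sigma_k^2)\,\E\exp\{itxU_0+iy(U_1-U_2)\},
$$
where $(U_0,\ldots,U_3)$ is uniformly distributed on the standard simplex. The r.v.\ $V=1-U_0$ has density $3s^2$ on $[0,1]$. Given $V$, the difference $U_1-U_2$ has the symmetric triangular law on $[-V,V]$. So the absolute value of the last expectation is at most
$$
\int_0^1\frac{2(1-\cos sy)}{s^2y^2}\,3s^2ds=\frac{6(y-\sin y)}{y^3}\le1-\frac{y^2}{20}+\frac{y^4}{840}\le1-\frac{y^2}{20}+\frac{y^4}{800}-\frac{y^6}{48000}\le e^{-y^2/20},
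$$
where we used $y^2\le20/7$. Now put $x=X_k$ and take expectations.
\end{proof}

\begin{theorem}\label{ThLow}
Let $t=\xi t_0$ with $0\le\xi\le1$, and $\theta\coloneqq0.45\pi^2/4=1.1103\ldots$ Then
\begin{gather}
|f(t)-\Pi(t)|\le1.0024\,\frac{\kappa t^3}6\,g(t)\,e^{\theta\xi^2},\label{fPi}\\
(1-\xi^4)g(t)\le\Pi(t)\le g(t).\label{Pig}
\end{gather}
\end{theorem}

\begin{proof}
Put $y_k=\sigma_kt$ and $y=\ell^{1/3}t=\pi\xi/2$. Then $y_k^3\le\ell_kt^3$ and $\sum y_k^3\le y^3$. Since $Q(x)\ge1-0.4x$, Lemma~\ref{LemQ} shows that both $|f_k(t)|$ and $|\cos y_k|$ are at most $\exp\{-y_k^2/2+0.2\ell_kt^3\}$. Replacing the factors one at a time and using Lemma~\ref{LemCos}, we get
$$
|f(t)-\Pi(t)|\le\frac{t^3}6\,g(t)\sum_k\kappa_k\exp\{0.2y^3+h(y_k)\},\qquad h(x)\coloneqq0.45x^2-0.2x^3 .
$$
The function $h$ increases up to $x=1.5$ and then decreases, and $h(1.5)-h(\pi/2)<0.00233$. Hence $h(y_k)\le h(y)+0.00233$, which gives \eqref{fPi}.

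For $0\le x\le\pi/2$ put $z=(2x/\pi)^2$ and $z_m=z/(2m-1)^2$. The product formula for the cosine reads $e^{x^2/2}\cos x=\prod_{m\ge1}(1-z_m)e^{z_m}$. The $m$-th factor lies in $[1-z_m^2,1]$, and $\sum_{m\ge2}z_m^2\le0.015z^2$. Therefore
$$
1\ge e^{x^2/2}\cos x\ge(1-z)(1+z+z^2/2)(1-0.015z^2)\ge1-z^2 .
$$
Multiplying these inequalities over $x=y_1,\ldots,y_n$ and using $\sum y_k^4\le y^4$, we obtain \eqref{Pig}.
\end{proof}

\section{Proof of the main result}\label{SecProof}

We use two known statements. The numerical bounds in them are quoted in the form given in \cite[Section~4]{GMS}.

\begin{lemma}[see \cite{BR}]\label{LemMax}
If $\E X=0$ and $\E X^2=1$, then $\sup_x|\Prob(X\le x)-\Phi(x)|\le0.541$.
\end{lemma}

Since $0.497\cdot1.09>0.541$, we may and do assume that $\ell\le L_n\le1.09$. Then $v_0<1.67$ and $t_0>1.52$.

\begin{lemma}[see \cite{Prawitz72}]\label{LemPrawitz}
For $0<|u|<1$ let
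$$
K(u)=\frac{1-|u|}2+\frac i2\Big[(1-|u|)\cot\pi u+\frac{\operatorname{sgn}u}\pi\Big].
$$
For every r.v.\ $X$ with ch.f.\ $\varphi$, every $T>0$ and $x\in\R$,
$$
\Prob(X\le x)\le\frac12+\mathrm{v.p.}\int_{-T}^Te^{-itx}\,\frac1TK\Big(\frac tT\Big)\varphi(t)\,dt .
$$
Moreover, $|K(u)|\le\frac{1.0253}{2\pi|u|}$ and $\big|K(u)-\frac i{2\pi u}\big|\le\frac12\big(1-|u|+\frac{\pi^2u^2}{18}\big)$.
\end{lemma}

For $0<v<\pi$ put
$$
\K(v)=-2ivK\Big(\frac v\pi\Big)=1-\Big(1-\frac v\pi\Big)(1-v\cot v+iv),\qquad w(v)=\frac{|\K(v)|}{\pi v},
$$
and let $\K(v)=w(v)=0$ for $v\ge\pi$. We apply Lemma~\ref{LemPrawitz} with $T=\pi/\ell$ to $S_n$ and to $-S_n$, and subtract the inversion formula for $\Phi$. This gives
\begin{equation}\label{three}
\Delta_n\le\frac1\pi\int_0^\infty|\K(\ell t)f(t)-g(t)|\frac{dt}t\le I_1+I_2+I_3,
\end{equation}
where
$$
I_1=\frac1\pi\int_0^{t_0}|\K(\ell t)\Pi(t)-g(t)|\frac{dt}t+\frac1\pi\int_{t_0}^\infty g(t)\frac{dt}t,
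$$
$$
I_2=\frac1\pi\int_0^{t_0}|\K(\ell t)|\,|f(t)-\Pi(t)|\frac{dt}t,\qquad I_3=\int_{v_0}^\pi w(v)\,|f(v/\ell)|\,dv .
$$
Let $p(v)=v-v^2/\pi+v^3/16$. This polynomial is increasing, and it is concave on $[0,1.67]$.

\begin{lemma}\label{LemKernel}
{\rm(i)} For $0<v<\pi$ we have $|\K(v)|\le1.0253$ and $|\K(v)-1|\le p(v)$.

{\rm(ii)} For $0<v\le1.67$ we have $2(1-\operatorname{Re}\K(v))\le p(v)^2$.

{\rm(iii)} $w(\pi-s)=\pi^{-2}\sqrt{s^2+(1-s\cot s)^2}$, and $w$ is convex and decreasing on $(0,\pi]$.
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{LemPrawitz}. The formula in (iii) is a direct computation. The rest of (iii) holds because $1-s\cot s$ has non-negative Taylor coefficients. For the same reason the bound $1-v\cot v\le\frac13v^2(1+0.092v^2)$, which is true at $v=1.67$, is true for all smaller $v$. After division by $v^2(1-v/\pi)$, part (ii) therefore reduces to
$$
\frac13-\frac v\pi+0.0636v^2+\frac{v^4}{256(1-v/\pi)}\ge0 .
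$$
The quadratic part is positive for $v\le1.49$. On $[1.49,1.67]$ it exceeds $-0.021$, while the last term exceeds $0.036$.
\end{proof}

\begin{lemma}\label{LemI1}
With $P=\min\{1,p(v_0)\}$ we have $I_1\le\ell\,(\gamma+D)$, where
$$
\gamma=\frac{1+\ell^2/16}{\sqrt{2\pi}}-\frac\ell{\pi^2},\qquad D=\min\{D_1,D_1'\}+D_2,
$$
$$
D_1=0.0953\,\frac{(1-P)^2}{1+P},\qquad D_1'=\frac{0.0822}{2Pt_0^4}\int_0^{t_0}t^6g(t)\,dt,\qquad D_2=0.0822\,(1-P)\,t_0g(t_0).
$$
\end{lemma}

\begin{proof}
Note that $\frac1\pi\int_0^\infty p(\ell t)g(t)\,dt/t=\ell\gamma$. So we have to bound the excess of the integrands in $I_1$ over $p(\ell t)g(t)/t$. We use
$$
\frac1{\pi\ell}=\frac{8t_0^3}{\pi^4},\qquad \frac8{\pi^4}<0.0822,\qquad \frac8{\pi^4}\max_{t>0}t^3g(t)<0.0953 .
$$
For $t\ge t_0$ we have $1-p(\ell t)\le1-P$. Since $\int_{t_0}^\infty g(t)\,dt/t\le g(t_0)/t_0^2$, this range contributes at most $\ell D_2$.

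Let $t=\xi t_0\le t_0$, $\K=\K(\ell t)$ and $p=p(\ell t)$. By concavity, $p\ge P\xi$. By \eqref{Pig}, $\Pi=(1-\eps)g$ with $0\le\eps\le\xi^4$. Lemma~\ref{LemKernel} gives
$$
|(1-\eps)\K-1|^2=(1-\eps)^2|\K-1|^2+2\eps(1-\eps)(1-\operatorname{Re}\K)+\eps^2\le(1-\eps)p^2+\eps^2\eqqcolon m^2,\qquad m\ge\eps .
$$
Here $m-p=\eps(\eps-p^2)/(m+p)$. If this is positive, then $\xi>P$, and
$$
m-p\le\frac{\eps-p^2}{1+p/\eps}\le\frac{\xi^4-P^2\xi^2}{1+P},\qquad m-p\le\frac{\eps^2}{2p}\le\frac{\xi^7}{2P}.
$$
By the second bound, the range $t\le t_0$ contributes at most $\ell D_1'$. By the first one and the identity $t_0^3g(t)=\xi^{-3}t^3g(t)$, it contributes at most
\[
\frac{0.0953\,\ell}{1+P}\int_P^1\Big(1-\frac{P^2}{\xi^2}\Big)d\xi=\ell D_1.\qedhere
\]
\end{proof}

\begin{lemma}\label{LemI2}
We have $I_2\le M\kappa$, where
$$
M=0.0546\,t_0^3e^{-b}S(b),\qquad b=\frac{t_0^2}2-\theta>0,\qquad S(b)=\int_0^1\xi^2e^{b(1-\xi^2)}d\xi=\sum_{m\ge0}\frac{(2b)^m}{(2m+3)!!}.
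$$
Moreover, $M\le0.1$, and $M$ is a decreasing function of $\ell$ in the range $v_0\ge0.6$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{fPi}, since $1.0253\cdot1.0024/(6\pi)<0.0546$. Integration by parts shows that
$$
2b\,\frac{d\ln M}{db}=\frac1{S(b)}-\frac{3\theta}{b+\theta}.
$$
This has the sign of the strictly concave function $(b+\theta)/(3\theta)-S(b)$. The latter vanishes at $0$, tends to $-\infty$, and is positive at $b=2.3$, where its two terms equal $1.023\ldots$ and $1.009\ldots$ So $M$ increases in $b$ up to a point $b_*>2.3$ and then decreases. The condition $v_0\ge0.6$ implies $b<2.12$, which proves the monotonicity. Finally, $S(b_*)=(b_*+\theta)/(3\theta)$, and $(b+\theta)^{5/2}e^{-b}$ decreases for $b\ge2.3$. Hence
\[
M\le0.0546\cdot\frac{2^{3/2}(2.3+\theta)^{5/2}e^{-2.3}}{3\theta}<0.1.\qedhere
\]
\end{proof}

Put $v_1=\min\{v_0,1.2\}$ and
$$
H_j=\frac1\ell\int_{v_1}^\pi w(v)e^{-\nu G_j(v)}dv,\qquad C_j=\gamma+D+2.5M^2+H_j,\qquad j=0,\ldots,4 .
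$$
These quantities depend on $\ell$ only. In the following subsections we prove that
\begin{equation}\label{goal}
C_0\le0.539,\qquad \max_{1\le j\le4}C_j\le0.497\qquad\text{for all }0<\ell\le1.09 .
\end{equation}

\begin{proof}[Derivation of Theorem~\ref{ThMain} from \eqref{goal}]
Insert Lemmas~\ref{LemI1}, \ref{LemI2} and Theorem~\ref{ThAbs} into \eqref{three}, and bound each $M\kappa_k$ by Theorem~\ref{ThMom}:
$$
\Delta_n\le\sum_{k=1}^n\Big\{\ell_k\big[(1-r_k^2)C_0+r_k^2C_{j(k)}\big]+0.327d_k+0.496e_k\Big\}.
$$
By \eqref{ident}, $r_k^2=(1-d_k/\ell_k)^4$, so that $\ell_k(1-r_k^2)\le4d_k$. The $k$-th term is therefore at most
\[
0.497\ell_k+(4\cdot0.042+0.327)d_k+0.496e_k\le0.497(\ell_k+d_k+e_k)=0.497\beta_k.\qedhere
\]
\end{proof}

Let $\lambda_1=(1.2/\pi)^{3/2}=0.23607\ldots$ be the value of $\ell$ at which $v_0=0.6$.

\subsection{The case (i) $\ell\in(0,\lambda_1]$}

Since $H_j\le H_0$, it is enough to show that $C_0\le0.497$. In this range $t_0^2>6.459$ and $t_0^3g(t_0)<0.6496$. By concavity, $P\ge0.8315v_0\ge3.222/t_0^2$.

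Using $g\le1$ for $t\le1.4$ and $t^5g(t)\le4.59$ for $t\ge1.4$, we find
$$
\int_0^{t_0}t^6g(t)\,dt\le\min\big\{15\sqrt{\pi/2},\ 2.295t_0^2-2.99\big\}\le2t_0^2 .
$$
Hence $D_1'\le0.0256$. The inequality $1-P\le1/(4P)$ gives $D_2\le0.0042$.

We split the integral $H_0$ into three parts.

\noindent$\bullet$ On $[v_0,1.3]$ the cubic $Z$ lies above its tangent at $v_0$, the difference being $(v-v_0)^2(1-c(v+2v_0))$. Also $w(v)\le1.0253/(\pi v_0)$. Since $\nu Z(v_0)=t_0^2/2-c\pi^3/16$ and $\nu v_0Z'(v_0)=t_0^2-3c\pi^3/16$, this part is at most
$$
\frac{1.0253}{\pi\ell}\cdot\frac{e^{-\nu Z(v_0)}}{\nu v_0Z'(v_0)}\le\frac{0.1817\,t_0^3g(t_0)}{t_0^2-2.307}\le0.0285 .
$$

\noindent$\bullet$ On $[1.3,\pi-0.9]$ we have $Z\ge\sin^20.9>0.6136$. This part is at most
$$
\frac{1.0253}\pi\ln\frac{\pi-0.9}{1.3}\cdot\frac{e^{-0.6136\nu}}\ell\le0.0031,
$$
because the last factor increases in $\ell$ on $(0,\lambda_1]$.

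\noindent$\bullet$ For $v=\pi-s$ with $s\le0.9$ we have $w(v)\le1.05s/\pi^2$ and $Z(v)\ge0.7575s^2$. This part is at most $1.05\ell/(0.7575\pi^2)\le0.1405\ell$.

The function $\gamma+0.1405\ell$ increases in $\ell$ and does not exceed $0.4096$ at $\lambda_1$. Together with $M\le0.1$, this yields
$$
C_0\le0.4096+0.0256+0.0042+0.0285+0.0031+0.025=0.496 .
$$

\subsection{The case (ii) $\ell\in[\lambda_1,1.09]$}

Let $\lambda_1<\ldots<\lambda_7$ be the values of $\ell$ at which $v_0=0.6,0.7,\ldots,1.2$. Let $\lambda_8$ and $\lambda_9>1.09$ be those at which $\nu=0.75$ and $\nu=0.42$. The first lemma below bounds $H_j$ at these points by finite sums. The second one controls $\gamma+H_j$ between them.

\begin{lemma}\label{LemQuad}
For $\ell\in\{\lambda_1,\ldots,\lambda_9\}$ and $j=0,\ldots,4$,
\begin{equation}\label{quad}
H_j\le\frac{e^{0.011\nu}}{6\ell}\sum_{[x,y]}(y-x)\Big[\big(2w(x)+w(y)\big)e^{-\nu G_j(x)}+\big(w(x)+2w(y)\big)e^{-\nu G_j(y)}\Big],
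\end{equation}
where $[x,y]$ runs over the cells into which the multiples of $0.1$ divide $[v_1,\pi]$.
\end{lemma}

\begin{proof}
It suffices to show that on each cell $G_j\ge\widetilde G_j-0.011$, where $\widetilde G_j$ is the chord of $G_j$. Indeed, the convex functions $w$ and $e^{-\nu\widetilde G_j}$ lie below their chords, and integrating the product of these two chords gives \eqref{quad}. The required bound holds on every cell on which $G_j''\le8.8$ in the sense of distributions. Such upper bounds are preserved under taking minima.

The function $Z$ is continuously differentiable, and $Z''\le2$. On $(y_*,\pi)$ we have $(Z^3)''=30Z^2-36Z^3\le3.1$. At a point $v\in(0,y_*)$, with $z=cv<5/6$,
$$
(Z^3)''=6c^{-4}\cdot z^2(1-2z)\cdot z(1-z)\cdot z(5-6z)\le6c^{-4}\cdot\tfrac1{27}\cdot\tfrac14\cdot\tfrac{25}{24}<3.1 .
$$
Hence $N_\rho''\le1.45\cdot3.1/\rho<6.5$ for $\rho\ge0.7$. Next, $\alpha''=2$ on $(0,y_*)$, the derivative $\alpha'$ jumps down at $y_*$, and $\alpha''=2\cos2v+4v\sin2v\in[-13,2]$ on $(y_*,\pi)$. So $\Gamma_\rho''\le2$ for $\rho\ge1$, and $G_j''\le8.5$ for $j\ne1$.

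Finally, $G_1=Z$ on $[0,y_*]$, and $G_1''\le\frac37\cdot13+\frac2{0.7}<8.5$ on $(y_*,\pi)$. On the remaining cell $[1.9,2]$ the function $Z$ is concave, $G_1\ge Z$, and $G_1-Z<0.003$ at both endpoints.
\end{proof}

\begin{lemma}\label{LemInterp}
On $[\lambda_m,\lambda_{m+1}]$ the function $\gamma+H_j$ exceeds the greater of its two endpoint values by at most
$$
E_m\coloneqq\frac18\Big(0.57+\frac{0.23}{\lambda_m}\Big)\ln^2\frac{\lambda_{m+1}}{\lambda_m}.
$$
\end{lemma}

\begin{proof}
Let $s=\ln\ell$ and $u=\ln v$, and let primes denote derivatives in $s$. Then
$$
H_j=\int_{\ln v_1}^{\ln\pi}\Theta\,du,\qquad \Theta=\frac{vw(v)}\ell\,e^{-x}\le\frac{1.0253}{\pi\ell}\,e^{-x},\qquad x=\nu G_j(v).
$$
We have $\Theta_s=(2x-1)\Theta$ and $\Theta_{ss}=(4x^2-8x+1)\Theta\ge-3\Theta$. For $m\ge7$ the lower limit is constant, so $H_j''\ge-3H_j$.

For $m\le6$ the lower limit is linear in $s$ with slope $2/3$. On $[0,1.2]$ all $G_j$ increase, since there $\Gamma_\rho=Z$ for $\rho\le1.4$, and $Z$ increases on $[0,1.68]$. As $w$ decreases, $\Theta_u\le\Theta$ in this range. The function $H_j'$ is Lipschitz, and almost everywhere, with the boundary terms taken at $v=v_1$,
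$$
H_j''=\int\Theta_{ss}\,du-\tfrac43\Theta_s-\tfrac49\Theta_u\ge-3H_j-\frac{1.0253}{\pi\ell}\cdot\frac83\Big(x-\frac13\Big)e^{-x}\ge-3H_j-\frac{0.23}\ell .
$$

By Table~\ref{TabH}, $H_0\le0.157$ at all points $\lambda_m$. Also $\frac18\ln^2(\lambda_{m+1}/\lambda_m)\le0.0106$. So the maximum $\overline H$ of $H_0$ on our segment satisfies $\overline H\le0.157+0.0106(3\overline H+0.98)$, whence $H_j\le\overline H<0.18$. Since $\gamma''\ge-0.03$, we obtain $(\gamma+H_j)''\ge-0.57-0.23/\lambda_m$, and the lemma follows.
\end{proof}

\subsection{Numerical results}

Table~\ref{TabH} lists upper bounds for $\gamma$ and for the right-hand sides of \eqref{quad}. Each of the latter involves elementary functions at no more than $27$ nodes. For ease of checking, the nodal values are given in Table~\ref{TabNodes}. The entries were obtained by ordinary decimal arithmetic, not by interval arithmetic.

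Let $\ell\in[\lambda_m,\lambda_{m+1}]$. By Lemma~\ref{LemI2}, $M$ does not exceed its value at $\lambda_m$. Both $P$ and $t_0g(t_0)$ are non-decreasing in $\ell$. So $D\le D_1+D_2$ is bounded by taking $P$ at $\lambda_m$ and $t_0g(t_0)$ at $\lambda_{m+1}$. These bounds and the numbers $E_m$ are shown in Table~\ref{TabC}. By Lemma~\ref{LemInterp}, adding them to the greater endpoint value of $\gamma+H_j$ gives an upper bound for $C_j$ on the whole segment.

The largest values occur for $m=4$, where
$$
\max_{1\le j\le4}C_j\le0.460+0.0035+0.0128+0.0205=0.4968,\qquad C_0\le0.502+0.0368=0.5388 .
$$
This proves \eqref{goal} and completes the proof of Theorem~\ref{ThMain}.\qed

\clearpage
\section{Appendix: Tables}

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c||c||c|c|c|c|c|}
\hline
$m$&$\lambda_m\approx$&$\nu\approx$&$\gamma$&$H_0$&$H_1$&$H_2$&$H_3$&$H_4$\\ \hline
1&0.2361&8.9717&0.377&0.057&0.027&0.050&0.020&0.030\\
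2&0.2975&5.6498&0.372&0.080&0.043&0.062&0.029&0.045\\
3&0.3635&3.7849&0.366&0.107&0.064&0.076&0.046&0.066\\
4&0.4337&2.6583&0.360&0.132&0.087&0.089&0.070&0.089\\
5&0.5079&1.9379&0.354&0.148&0.105&0.101&0.094&0.106\\
6&0.5860&1.4560&0.349&0.153&0.115&0.109&0.111&0.115\\
7&0.6677&1.1215&0.343&0.148&0.116&0.113&0.118&0.116\\
8&0.8165&0.7500&0.333&0.157&0.134&0.127&0.135&0.134\\
9&1.0911&0.4200&0.319&0.148&0.136&0.131&0.136&0.136\\ \hline
\end{tabular}
\caption{Upper bounds for $\gamma$ and for the right-hand sides of \eqref{quad} at $\ell=\lambda_m$.}
\label{TabH}
\end{table}

\begin{table}[h!]
\centering
\begin{tabular}{|c||c|c||c|c|c||c|c|}
\hline
$m$&$\gamma+H_0$&$\gamma+\max_{j\ge1}H_j$&$E_m$&$D$&$2.5M^2$&$C_0$&$\max_{j\ge1}C_j$\\ \hline
1&0.452&0.434&0.0104&0.0221&0.0242&0.5087&0.4907\\
2&0.473&0.442&0.0068&0.0185&0.0234&0.5217&0.4907\\
3&0.492&0.449&0.0047&0.0155&0.0221&0.5343&0.4913\\
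4&0.502&0.460&0.0035&0.0128&0.0205&0.5388&0.4968\\
5&0.502&0.464&0.0027&0.0104&0.0188&0.5339&0.4959\\
6&0.502&0.464&0.0021&0.0081&0.0171&0.5293&0.4913\\
7&0.491&0.468&0.0047&0.0063&0.0156&0.5176&0.4946\\
8&0.490&0.468&0.0090&0.0028&0.0132&0.5150&0.4930\\ \hline
\end{tabular}
\caption{Upper bounds on $[\lambda_m,\lambda_{m+1}]$. Columns 2 and 3 refer to the endpoints, the remaining ones to the whole segment.}
\label{TabC}
\end{table}

\begin{table}[h!]
\centering\small
\begin{tabular}{|c|c|ccccc||c|c|ccccc|}
\hline
$v$&$w$&$G_0$&$G_1$&$G_2$&$G_3$&$G_4$&$v$&$w$&$G_0$&$G_1$&$G_2$&$G_3$&$G_4$\\ \hline
0.6&.5427&.274&.274&.288&.317&.274&2.0&.1254&.827&.829&.907&.930&1.182\\
0.7&.4661&.354&.354&.385&.441&.354&2.1&.1127&.745&.884&.778&.874&1.176\\
0.8&.4079&.437&.437&.498&.593&.437&2.2&.1006&.654&.953&.664&.810&1.160\\
0.9&.3617&.521&.521&.632&.770&.521&2.3&.0889&.556&1.037&.558&.739&1.130\\
1.0&.3240&.603&.603&.791&.953&.603&2.4&.0776&.456&1.134&.457&.665&1.074\\
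1.1&.2924&.682&.682&.977&1.097&.682&2.5&.0666&.358&1.243&.358&.590&.992\\
1.2&.2652&.755&.755&1.195&1.196&.755&2.6&.0558&.266&1.360&.266&.516&.884\\
1.3&.2414&.819&.819&1.445&1.232&.819&2.7&.0452&.183&1.478&.183&.439&.753\\
1.4&.2202&.872&.872&1.572&1.202&.872&2.8&.0348&.112&1.591&.112&.351&.601\\
1.5&.2011&.911&.911&1.579&1.130&.914&2.9&.0246&.057&1.692&.057&.253&.434\\
1.6&.1837&.935&.935&1.505&1.058&.956&3.0&.0144&.020&1.788&.020&.150&.257\\
1.7&.1677&.941&.941&1.364&.999&.999&3.1&.0042&.002&1.875&.002&.044&.075\\
1.8&.1527&.927&.927&1.204&.961&1.049&$\pi$&0&0&1.908&0&0&0\\
1.9&.1387&.889&.889&1.050&.940&1.110&&&&&&&\\ \hline
\end{tabular}
\caption{Rounded values of the functions entering \eqref{quad}.}
\label{TabNodes}
\end{table}

\clearpage
\end{document}
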